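\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ten}{\Upsilon}
\newcommand{\sog}{\mathbf{SO}}
\newcommand{\og}{\mathbf{O}}
\newcommand{\sug}{\mathbf{SU}}
\newcommand{\slg}{\mathbf{SL}}
\newcommand{\soa}{\mathfrak{so}}
\newcommand{\nlc}{\nabla^{\scriptscriptstyle LC}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Characteristic connection of irreducible SO(3) geometry]
{Characteristic connection of irreducible SO(3) geometry: a short proof}
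\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobie\'nski and Nurowski showed that an irreducible $\sog(3)$ structure on a
5-manifold admits an $\soa(3)$ connection with totally skew symmetric torsion
exactly when it is nearly integrable, and that this connection is unique. We
give a short proof which needs no row reduction and no representation theory.

Near integrability says that a certain quadratic vector field on the trace-free
symmetric $3\times3$ matrices is tangent to the $\sog(3)$ orbits. Such a field
is determined by its values on the matrices with a double eigenvalue, where it
reduces to a cubic vector field tangent to the 2-sphere. These cubic fields
depend on 15 parameters, as does an $\soa(3)$ connection at a point, and the
theorem follows.

Proofs of the normal form of the defining tensor and of the classification of
the torsion-free structures are included.

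\vskip5pt\centerline{\small\textbf{MSC classification}: 53A40, 53B15, 53C10}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric spaces $M_+=\sug(3)/\sog(3)$ and $M_-=\slg(3,\bbR)/\sog(3)$ have
the same isotropy representation. It is the 5-dimensional space $V$ of real
trace-free symmetric $3\times3$ matrices, on which $\sog(3)$ acts by
conjugation. The invariants $\tr v^2$ and $\tr v^3$ give $V$ a metric $g$ and a
symmetric rank 3 tensor $\ten$. Following a proposal of Friedrich \cite{Fr},
Bobie\'nski and Nurowski \cite{BN} developed the geometry of manifolds
$(M,g,\ten)$ whose tangent spaces are all modelled on $V$.

Their theory is patterned on nearly K\"ahler geometry, and it rests on the
following result \cite[Theorem 5.5]{BN}. \emph{A connection which preserves $g$
and $\ten$ and has totally skew symmetric torsion exists if and only if}
\begin{equation}\label{ni}
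(\nlc_v\ten)(v,v,v)=0\qquad\forall v\in TM,
\end{equation}
\emph{and it is then unique.} Here $\nlc$ is the Levi-Civita connection. The aim
of this paper is a simple proof of this theorem.

The difficult part is to obtain the connection from (\ref{ni}). In Ref.\
\cite{BN} the condition is encoded in a linear map from a 50-dimensional space
to a 70-dimensional one. The kernel of this map, and the kernel of a second map
needed for uniqueness, are stated there without the underlying computation.
Nurowski \cite{Nu} treats dimensions 8, 14 and 26 in the same way, and Gutt
\cite{Gu} extends the theorem to further geometries. For Lie groups, Chiossi and
Fino \cite{CF} write the linear system in 50 unknowns out in full. Splitting the
50-dimensional space into irreducible summands shortens the computation, but one
must still show that the map is nonzero on summands of dimensions 5, 9 and 11.

We avoid the computation altogether. At each point of $M$, condition (\ref{ni})
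places the quadratic part of the geodesic equation in the space $\cQ$ of
quadratic vector fields on $V$ that are tangent to the orbits. The theorem says
that every such field is $v\mapsto[\gamma(v),v]$ for exactly one linear map
$\gamma:V\to\soa(3)$. We prove it by exhibiting two injections
\[
\Hom(V,\soa(3))\hookrightarrow\cQ\hookrightarrow\cX,
\]
where $\cX$ consists of the cubic vector fields on $\bbR^3$ tangent to the unit
sphere. Both ends have dimension 15, so both injections are onto. The tools are
the spectral theorem, the Vandermonde determinant, and the fact that a nonzero
quadratic form on a plane vanishes on at most two lines.

The statement about $\cQ$ is of the same kind as Dixmier's theorem \cite{Di}
that a polynomial vector field on a semisimple Lie algebra which annihilates the
invariants is a combination of adjoint fields. For extensions to other
representations see Panyushev \cite{Pa1,Pa2}. We do not use these results, and
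our contribution is the elementary argument of Section \ref{sec:quad}. Its last
step is the classical fact that the Veronese surface in $\mathbb{P}^4$ lies on
no quadric.

No result of \cite{BN} is assumed. For this reason Section \ref{sec:ten} derives
the normal form of $\ten$ and its stabiliser. The method there is Cartan's
\cite{Ca}; its relevance to $\ten$ was pointed out by Bryant, see \cite{Nu}.
Sections \ref{sec:quad} and \ref{sec:char} prove the main theorem. Section
\ref{sec:free}, which the main theorem does not need, recovers the
classification of torsion-free structures. The homogeneous examples and the
twistor theory of \cite{BN} are not discussed.

We write $\la\,,\,\ra$ for the standard scalar product of $\bbR^3$ and $\soa(3)$
for the skew symmetric $3\times3$ matrices. With $E_{ij}$ the matrix units, we
put $S_{ij}=E_{ij}+E_{ji}$ and $N_{ij}=E_{ij}-E_{ji}$. The words quadratic,
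cubic and quartic always refer to homogeneous polynomials.

\section{Tensor $\ten$ and its stabiliser}\label{sec:ten}

A rank 3 tensor $\ten$ on a Euclidean space $(W,g)$ defines endomorphisms
$\ten_u$ by $g(\ten_uv,w)=\ten(u,v,w)$. The following definition is that of
\cite{BN}.

\begin{definition}\label{def:str}
An \emph{$\sog(3)$ structure} on a 5-dimensional Euclidean space $(W,g)$ is a
rank 3 tensor $\ten$ such that
\begin{itemize}
\item[i)] $\ten$ is totally symmetric,
\item[ii)] $\tr\ten_v=0$ for all $v\in W$,
\item[iii)] $\ten_v^2v=g(v,v)v$ for all $v\in W$.
\end{itemize}
\end{definition}

The model is the space $V$ with
\begin{equation}\label{model}
g(u,v)=\tfrac12\tr(uv),\qquad \ten(u,v,w)=\tfrac{\sqrt3}{2}\tr(uvw).
\end{equation}
Property i) holds because the trace is invariant under cyclic permutations and
transposition. The linear function $\tr\ten_v$ is $\sog(3)$ invariant. It
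vanishes because a diagonal $v\in V$ and its two cyclic permutations are
conjugate and add up to zero. Finally, $\ten_uv=\frac{\sqrt3}{2}(uv+vu)_0$,
where the subscript denotes the trace-free part. Hence the Cayley--Hamilton
identity $v^3=\frac12\tr(v^2)v+\det(v)I$ gives
\[
\ten_v^2v=3(v^3)_0-\tr(v^2)v=g(v,v)v.
\]

The next theorem corresponds to Proposition 2.5 and Theorem 2.6 of \cite{BN}.

\begin{theorem}\label{th:normal}
Every $\sog(3)$ structure $(W,g,\ten)$ is isomorphic to the model (\ref{model}).
The isometries of $V$ preserving $\ten$ are exactly the conjugations by elements
of $\sog(3)$.
\end{theorem}

\begin{proof}
Pairing iii) with $v$ gives
\begin{equation}\label{eik}
|\ten_vv|^2=|v|^4.
\end{equation}
Call a unit vector $e$ an \emph{idempotent} if $\ten_ee=e$. Idempotents exist:
at a maximum $e$ of $\ten(v,v,v)$ on the unit sphere, $\ten_ee$ is a nonnegative
multiple of $e$, and it has length 1 by (\ref{eik}).

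Fix an idempotent $e$. Differentiating iii) at $e$ in a direction $w\perp e$
gives $2\ten_e^2w+\ten_ew=w$. Thus $e^\perp=X\oplus Y$, where $\ten_e=-1$ on $X$
and $\ten_e=\frac12$ on $Y$. By ii), $\dim X=\dim Y=2$.

Put $v=te+x+y$ in (\ref{eik}), with $x\in X$ and $y\in Y$. The terms linear in
$t$ give
\[
0=\ten(\tfrac12y-x,\,x+y,\,x+y)
=-\ten(x,x,x)-\tfrac32\ten(x,x,y)+\tfrac12\ten(y,y,y).
\]
The three terms have different degrees in $x$, so each vanishes. Let
$q(y,y')$ be the $X$-component of $\ten_yy'$. Then
$\ten_yy=\frac12|y|^2e+q(y,y)$, and (\ref{eik}) gives
\begin{equation}\label{qnorm}
|q(y,y)|^2=\tfrac34|y|^4.
\end{equation}
Choose an orthonormal basis $y_1,y_2$ of $Y$ and define $x_1,x_2\in X$ by
$q(y_1,y_j)=\frac{\sqrt3}{2}x_j$. Since $\tr\ten_x=0$ for all $x\in X$, we have
$q(y_2,y_2)=-q(y_1,y_1)$. So for $y=\cos\varphi\,y_1+\sin\varphi\,y_2$,
\[
q(y,y)=\tfrac{\sqrt3}{2}(\cos2\varphi\,x_1+\sin2\varphi\,x_2),
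\]
and (\ref{qnorm}) shows that $x_1,x_2$ are orthonormal. In the coordinates
$(t,a_1,a_2,b_1,b_2)$ of the orthonormal basis $(e,x_1,x_2,y_1,y_2)$ we obtain
\[
\ten(v,v,v)=t^3+\tfrac32t\,(b_1^2+b_2^2-2a_1^2-2a_2^2)
+\tfrac{3\sqrt3}{2}\big(a_1(b_1^2-b_2^2)+2a_2b_1b_2\big).
\]
This holds for both $W$ and $V$, which proves the first claim.

The basis was built canonically from the triple $(e,y_1,y_2)$. An isometry
preserving $\ten$ is therefore determined by the image of one such triple, and
it remains to see that $\sog(3)$ is transitive on the triples in $V$. An
idempotent $e\in V$ satisfies $\sqrt3\,e^2-\frac2{\sqrt3}I=e$ and $\tr e=0$, so
it is conjugate to $\frac1{\sqrt3}\diag(-1,-1,2)$. For this idempotent $Y$ is
spanned by $S_{13}$ and $S_{23}$. The rotations $\diag(h,\det h)$, $h\in\og(2)$,
fix it and act on $Y$ by $(\det h)h$, which runs over all of $\og(2)$.
\end{proof}

\section{Quadratic vector fields tangent to the $\sog(3)$ orbits}
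\label{sec:quad}

Let $\cQ$ be the space of quadratic maps $Q:V\to V$ such that
\begin{equation}\label{tangent}
\tr\big(Q(v)v\big)=\tr\big(Q(v)v^2\big)=0\qquad\forall v\in V.
\end{equation}
Every linear map $\gamma:V\to\soa(3)$ gives an element
$Q_\gamma(v)=[\gamma(v),v]$ of $\cQ$. The following proposition is the heart of
the proof.

\begin{proposition}\label{pr:key}
The map $\gamma\mapsto Q_\gamma$ is an isomorphism from $\Hom(V,\soa(3))$ onto
$\cQ$.
\end{proposition}

\begin{proof}
If $v$ has distinct eigenvalues, a matrix commuting with $v$ is diagonal in an
orthonormal eigenbasis of $v$, and so it is zero if it is skew symmetric. Such
$v$ are dense in $V$. Hence $\gamma\mapsto Q_\gamma$ is injective, and it
suffices to prove that $\dim\cQ\le15$.

Let $Q\in\cQ$. We first note that
\begin{equation}\label{eig}
\la Q(v)y,y\ra=0\quad\text{whenever $y$ is an eigenvector of $v$.}
\end{equation}
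Indeed, fix any orthonormal basis of $\bbR^3$ and let $v=\diag(v_1,v_2,v_3)\in V$
in this basis. The diagonal entries $d_i$ of $Q(v)$ satisfy $\sum_id_iv_i^k=0$
for $k=0,1,2$. By Vandermonde they vanish when the $v_i$ are distinct, and by
continuity they vanish for all diagonal $v\in V$.

Now restrict $Q$ to the matrices
\[
p(x)=xx^{\rm T}-\tfrac13|x|^2I,\qquad x\in\bbR^3.
\]
Every nonzero $y\perp x$ is an eigenvector of $p(x)$. By (\ref{eig}) the
quadratic form $\la Q(p(x))y,y\ra$ in $y$ vanishes on $x^\perp$, so for $x\ne0$
it factorises:
\begin{equation}\label{xi}
\la Q(p(x))y,y\ra=\la x,y\ra\,\la\xi(x),y\ra.
\end{equation}
The coefficient of $y_i^2$ gives $Q(p(x))_{ii}=x_i\,\xi_i(x)$. The left side is
a quartic form in $x$ which vanishes for $x_i=0$, so it is $x_i$ times a cubic
form. With these cubic forms as the $\xi_i$, equation (\ref{xi}) holds when
$x_1x_2x_3\neq0$, and hence for all $x$. Since $x$ is also an eigenvector of
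$p(x)$, putting $y=x$ gives $\la\xi(x),x\ra=0$. We have obtained a linear map
$Q\mapsto\xi$ from $\cQ$ to
\[
\cX=\{\text{cubic maps }\xi:\bbR^3\to\bbR^3\text{ with }\la\xi(x),x\ra\equiv0\}.
\]
The cubic maps form a space of dimension $30$, and $\xi\mapsto\la\xi(x),x\ra$
sends it onto the 15-dimensional space of quartic forms. Thus $\dim\cX=15$.

Finally, $Q\mapsto\xi$ is injective. If $\xi=0$, then $Q(p(x))=0$ for all $x$ by
(\ref{xi}). Take any $v\in V$ and an orthonormal eigenbasis $f_1,f_2,f_3$ of
$v$. The elements of $V$ which are diagonal in this basis form a plane. It
contains $v$ and the three distinct lines spanned by $p(f_1)$, $p(f_2)$,
$p(f_3)$. A quadratic form on a plane which vanishes on three lines is zero.
Applied to each entry of $Q$, this gives $Q(v)=0$.
\end{proof}

\section{Characteristic connection}\label{sec:char}

\subsection{$\soa(3)$ connections}

An \emph{$\sog(3)$ structure} $(M,g,\ten)$ is a Riemannian 5-manifold with a
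smooth tensor field $\ten$ satisfying Definition \ref{def:str} at every point.
By Theorem \ref{th:normal}, the components of $\ten$ in a local orthonormal
frame define a smooth map into a single $\og(5)$ orbit, diffeomorphic to
$\og(5)/\sog(3)$. The projection $\og(5)\to\og(5)/\sog(3)$ has local sections.
So near each point there is a trivialisation $TM|_U\cong U\times V$ in which $g$
and $\ten$ are the constant tensors (\ref{model}). We call it \emph{adapted}.

\begin{definition}
An \emph{$\soa(3)$ connection} is a connection $\nabla$ on $TM$ with $\nabla g=0$
and $\nabla\ten=0$. It is \emph{characteristic} if its torsion $T$ is totally
skew symmetric, that is, if $g(T(u,v),w)$ is a 3-form. The structure is
\emph{nearly integrable} if it satisfies (\ref{ni}).
\end{definition}

In an adapted trivialisation vector fields are $V$-valued functions, and
\[
\nlc_uw=u(w)+A_uw,
\]
where each $A_u$ is a $g$-skew endomorphism of $V$. By Theorem \ref{th:normal},
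the Lie algebra of the stabiliser of $g$ and $\ten$ consists of the maps
$w\mapsto[\omega,w]$ with $\omega\in\soa(3)$. Hence the $\soa(3)$ connections
over $U$ are
\[
\nabla_uw=u(w)+[\gamma(u),w],
\]
where $\gamma$ is an arbitrary $\soa(3)$-valued 1-form.

\subsection{Existence and uniqueness}

We can now prove the theorem of Bobie\'nski and Nurowski.

\begin{theorem}\label{th:main}
An $\sog(3)$ structure $(M,g,\ten)$ admits a characteristic connection if and
only if it is nearly integrable. The characteristic connection is then unique.
\end{theorem}

\begin{proof}
We work in an adapted trivialisation and put $Q(v)=A_vv$. Since $A_v$ is skew,
$\tr(Q(v)v)=0$. Since $\ten$ is constant,
\[
(\nlc_v\ten)(v,v,v)=-3\ten(A_vv,v,v)=-\tfrac{3\sqrt3}{2}\tr\big(Q(v)v^2\big).
\]
So the structure is nearly integrable if and only if $Q\in\cQ$ at every point.

Let $\nabla$ be the $\soa(3)$ connection given by $\gamma$, and put
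$B_uw=A_uw-[\gamma(u),w]$. Each $B_u$ is skew, and the torsion of $\nabla$ is
$T(u,v)=B_vu-B_uv$. Therefore
\[
g(T(u,v),v)=-g(u,B_vv).
\]
The torsion is totally skew symmetric exactly when the left side vanishes
identically. So $\nabla$ is characteristic if and only if $B_vv=0$ for all $v$,
that is, $Q=Q_\gamma$ at every point.

By Proposition \ref{pr:key}, the equation $Q=Q_\gamma$ is solvable if and only
if $Q\in\cQ$, and its solution is unique. The solution is a fixed linear
function of $Q$, so it is smooth. By uniqueness the local connections agree on
overlaps, and they define a connection on $M$.
\end{proof}

\begin{remark}
The condition $B_vv=0$ says that $g(B_uv,w)$ is a 3-form. The proof thus also
gives the algebraic form of the theorem \cite[Proposition 5.3]{BN}: the tensors
$A\in\bigwedge^2V\otimes V$ with $\ten(A_vv,v,v)\equiv0$ form the direct sum
$(\soa(3)\otimes V)\oplus\bigwedge^3V$. Its dimension is $15+10$, so near
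integrability imposes exactly 25 conditions on the 50 components of $A$.
\end{remark}

\section{Structures with vanishing torsion}\label{sec:free}

A torsion-free $\soa(3)$ connection exists exactly when $\nlc\ten=0$. The matrix
model also gives a quick proof of the classification of these structures
\cite[Theorem 4.7]{BN}. It is the usual Bianchi identity argument of holonomy
theory; the link with Berger's theorem is noted in \cite{CF}.

We use two standard facts \cite[Ch.~IV]{He}. First, on a symmetric space with
Cartan decomposition $\mathfrak{k}\oplus\mathfrak{p}$ the invariant tensors are
parallel, and the curvature is $R(u,v)w=-[[u,v],w]$ for $u,v,w\in\mathfrak{p}$.
Second, if two Riemannian manifolds have parallel curvature, every linear
isometry between their tangent spaces which preserves the curvature is the
differential of a local isometry.

Taking $\mathfrak{p}=iV$ for $M_+$ and $\mathfrak{p}=V$ for $M_-$, we see that
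(\ref{model}) defines torsion-free structures on these spaces. It does so on the
flat space $M_0=V$ as well. In all three cases
\begin{equation}\label{curv}
R(u,v)w=\lambda[[u,v],w],
\end{equation}
with $\lambda=1,-1,0$ respectively. The rescaling
$(g,\ten)\mapsto(c^2g,c^3\ten)$ with $c>0$ replaces $\lambda$ by $\lambda/c^2$.

\begin{theorem}
A connected $\sog(3)$ structure with $\nlc\ten=0$ is, up to a constant
rescaling, locally isomorphic to $M_+$, $M_-$ or $M_0$. Its metric is Einstein.
It is flat in the last case and not conformally flat in the first two.
\end{theorem}

\begin{proof}
Give $\soa(3)$ the scalar product $(\alpha|\beta)=-\frac12\tr(\alpha\beta)$. In
an adapted trivialisation $R(u,v)w=[r(u,v),w]$ with $r(u,v)\in\soa(3)$, and so
\[
g(R(u,v)w,z)=-\big(r(u,v)\,\big|\,[w,z]\big).
\]
The commutator maps $\bigwedge^2V$ onto $\soa(3)$. The pair symmetry of $R$
therefore gives $r(u,v)=L[u,v]$ for a symmetric endomorphism $L$ of $\soa(3)$.
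After a rotation we may assume that $LN_{ij}=l_{ij}N_{ij}$ at the point
considered. For $u=\diag(u_1,u_2,u_3)\in V$ we have
\begin{gather*}
[u,S_{ij}]=(u_i-u_j)N_{ij},\qquad [S_{13},S_{23}]=N_{12},\\
[N_{12},u]=(u_2-u_1)S_{12},\qquad [N_{13},S_{23}]=[N_{23},S_{13}]=S_{12}.
\end{gather*}
The first Bianchi identity for $u,S_{13},S_{23}$ thus reads
\[
l_{13}(u_1-u_3)+l_{12}(u_2-u_1)+l_{23}(u_3-u_2)=0.
\]
Taking $u=\diag(1,1,-2)$ and $u=\diag(-2,1,1)$ shows that the $l_{ij}$ are
equal. So (\ref{curv}) holds with a function $\lambda$.

It follows that $g(R(u,v)v,u)=\lambda|[u,v]|^2$. For diagonal $u$ this gives
\[
{\rm Ric}(u,u)=\lambda\sum_{i<j}(u_i-u_j)^2=6\lambda\,g(u,u),
\]
and by invariance ${\rm Ric}=6\lambda g$. The contracted Bianchi identity makes
$\lambda$ constant. Then $R$ is a constant $\sog(3)$ invariant tensor in adapted
trivialisations, so it is parallel. We obtain a local isometry onto the rescaled
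model with the same $\lambda$, whose differential preserves $\ten$ at one point.
As $\ten$ is parallel on both sides, it is preserved everywhere.

A conformally flat Einstein metric has constant curvature. Here the sectional
curvature of the plane of diagonal matrices is zero, so the metric is
conformally flat only if $\lambda=0$.
\end{proof}

\end{document}
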